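\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\renewcommand{\phi}{\varphi}

\title[A rainbow Dirac theorem for Hamilton $\ell$-cycles]
{A rainbow Dirac theorem for Hamilton $\ell$-cycles in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kathapurkar, Morris and Perarnau proved that a $k$-uniform hypergraph above the
$j$-degree threshold for loose Hamilton cycles contains a rainbow one whenever
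each colour has $o(n^{k-1})$ edges. We extend this to Hamilton $\ell$-cycles,
tight cycles included, when each colour also has $o(n^{k-\ell})$ edges through
any $\ell$-set. Our result holds at the true threshold, known or not, whenever
$j\ge\ell$ or $\ell<k/2$, and it holds for every $j$ for all but
$O(\sqrt{k\log k})$ values of $\ell$. The second bound on the colouring can be
dropped when $\ell<\min\{j,k/2\}$, but not when $\ell\ge 3k/4$. We also show
that the complete hypergraph has a rainbow tight Hamilton cycle whenever each
colour has $o(n^2)$ edges, which answers a question of Dudek, Frieze and
Ruci\'nski.
\end{abstract}
\maketitle

\section{Introduction}

Dirac's theorem \cite{Dirac}, which guarantees a Hamilton cycle in every graph
with $n\ge3$ vertices and minimum degree at least $n/2$, is the model for a
large body of work on degree conditions for spanning structures. In an
$n$-vertex $k$-uniform hypergraph ($k$-graph) $G$ there are several degrees and
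several cycles to choose from. For $1\le j<k$, let $\delta_j(G)$ be the least
number of edges containing a set of $j$ vertices, and put
$\bar\delta_j(G):=\delta_j(G)/\binom{n-j}{k-j}$. For $1\le\ell<k$, a
\emph{Hamilton $\ell$-cycle} consists of $n/(k-\ell)$ edges that form intervals
in a cyclic order of the vertices, each shifted by $k-\ell$ from the one before.
It is \emph{loose} if $\ell=1$ and \emph{tight} if $\ell=k-1$.

\begin{dfn}[Thresholds]
Let $\delta_j^k(\ell)$ be the least $\delta$ such that, for every $\eps>0$ and
every large $n$ divisible by $k-\ell$, each $n$-vertex $k$-graph $G$ with
$\bar\delta_j(G)\ge\delta+\eps$ has a Hamilton $\ell$-cycle.
\end{dfn}

These numbers are known for $j=k-1$ \cite{RRS08,KMO} and for $j=k-2$
\cite{LS22,PRRS,LS25}. For tight cycles they are also known when $j=k-3$
\cite{LSV}, and further cases were settled recently in \cite{LWZZ}. Most of them
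remain undetermined. We study whether hypergraphs above the threshold have
Hamilton cycles that avoid colour repetitions, without needing to know where the
threshold lies.

\subsection{Rainbow spanning structures}
An edge-coloured hypergraph is \emph{rainbow} if its edges have distinct
colours. Erd\H{o}s and Spencer \cite{ES} found a rainbow perfect matching in
every colouring of $K_{n,n}$ whose colour classes have at most $\mu n$ edges,
for a small constant $\mu>0$, and Albert, Frieze and Reed \cite{AFR} did the
same for Hamilton cycles in $K_n$. For Hamilton $\ell$-cycles in the complete
$k$-graph, Dudek, Frieze and Ruci\'nski \cite{DFR} showed that colour classes of
size at most $\mu n^{k-\ell}$ suffice. Dudek and Ferrara \cite{DF} weakened this
hypothesis to the following global and local bounds.
\begin{enumerate}
\item[\textbf{(G)}] Each colour appears on at most $\mu n^{k-1}$ edges.
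\item[\textbf{(L)}] Each set of $\ell$ vertices lies in at most
$\mu n^{k-\ell}$ edges of any one colour.
\end{enumerate}
For $\ell=1$, condition (L) follows from (G).

\subsection{Rainbow structures in Dirac (hyper-)graphs}
Coulson, Keevash, Perarnau and Yepremyan \cite{CKPY} proposed the
meta-conjecture that suitably bounded colourings never raise the degree
threshold of a spanning structure, and they proved it for $F$-factors. In graphs
it is also supported by the work of Coulson and Perarnau \cite{CP} on Hamilton
cycles and by the rainbow blow-up lemma of Glock and Joos \cite{GJ}. For
Hamilton cycles in hypergraphs, Antoniuk, Kam\v{c}ev and Ruci\'nski \cite{AKR}
obtained properly coloured cycles under codegree conditions and raised the
rainbow problem. Kathapurkar, Morris and Perarnau \cite{KMP} solved it for
$\ell=1$ and all $j$, assuming (G), and asked for an analogue for any
$\ell\ge2$. We are not aware of a previous result of this kind. Our main theorem
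provides one for every $\ell$.

\begin{thm}[Main Theorem]\label{thm:main}
Let $1\le j,\ell<k$ satisfy one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{c:high} $j\ge\ell$;
\item\label{c:half} $\ell<k/2$;
\item\label{c:sqrt} $k-\ell$ does not divide $k$, and
$k-\ell\ge3\sqrt{(k-j)\ln k}$;
\item\label{c:tight} $\ell=k-1$ and $j\ge k-3$.
\end{enumerate}
For every $\eps>0$ there is $\mu>0$ such that the following holds for all large
$n$ divisible by $k-\ell$. If $G$ is an $n$-vertex $k$-graph with
$\bar\delta_j(G)\ge\delta_j^k(\ell)+\eps$, then every colouring of $G$
satisfying \textup{(G)} and \textup{(L)} contains a rainbow Hamilton
$\ell$-cycle.
\end{thm}

The case $\ell=1$ is the theorem of \cite{KMP}. Theorem~\ref{thm:main} covers
every $\ell$ when $j\ge k-2$, and for given $k$ it covers every $j$ for all but
$O(\sqrt{k\ln k})$ values of $\ell$. We expect its conclusion to hold for all
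$j$ and $\ell$, but we do not prove this; see Section~\ref{sec:conclude}.

The order of magnitude in (G) is best possible, since $n/(k-\ell)$ colours are
needed. Condition (L) cannot be omitted when $\ell\ge3k/4$, even if $G$ is
complete (Example~\ref{ex}). For small overlaps, on the other hand, we can
remove it.

\begin{thm}\label{thm:global}
If $\ell<\min\{j,k/2\}$, then Theorem~\ref{thm:main} holds without
condition~\textup{(L)}.
\end{thm}

Dudek, Frieze and Ruci\'nski \cite{DFR} asked whether the complete $k$-graph has
a colouring with $O(n)$ edges of each colour and no rainbow tight Hamilton
cycle. As recalled in \cite{KMP}, they expected that it does. We show that it
does not.

\begin{thm}\label{thm:complete}
For every $k\ge3$ there is $\mu>0$ such that, for all large $n$, every colouring
of the complete $n$-vertex $k$-graph with at most $\mu n^2$ edges of each colour
contains a rainbow tight Hamilton cycle.
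\end{thm}

For $k=3$ and $k=4$ this is optimal up to the value of $\mu$, by the count of
colours above and by Example~\ref{ex}, respectively.

The proofs in \cite{CKPY,KMP} apply the local lemma to a random spanning
structure and rely on switchings. We apply it to a random partition into blocks
of constant size, and obtain a partition for which \emph{every} Hamilton cycle
that follows the blocks is rainbow. Building cycles from such blocks is an idea
of Kelly, M\"uyesser and Pokrovskiy \cite{KeMP} and of Joos, Lang and
Sanhueza-Matamala \cite{JLS}, who used it to construct spread distributions.
Kuang and Wang \cite{KW} use the same form of the local lemma to partition
groups. To find paths inside the blocks we use the Hamilton frameworks of Lang
and Sanhueza-Matamala \cite{LS24,LS25}. The difficulty here is that for $j<\ell$
the host may have several components. In cases \ref{c:half} and \ref{c:sqrt} we
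show that one of them dominates, and we add an auxiliary vertex which forces the
Hamilton cycle promised by the threshold to run through it.

\subsection{Organisation}
Section~\ref{sec:prelim} collects notation and tools. In
Section~\ref{sec:overview} we deduce the three theorems from five lemmas, which
are proved in Sections~\ref{sec:lll}--\ref{sec:tight}.
Section~\ref{sec:conclude} contains Example~\ref{ex} and some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}
Throughout we write
\[
d:=k-\ell,\qquad r:=k-j,\qquad \delta^*:=\delta_j^k(\ell).
\]
A $k$-graph $F$ is \emph{$\eps$-Dirac} if $\bar\delta_j(F)\ge\delta^*+\eps$. By
averaging, $\bar\delta_a(F)\ge\bar\delta_j(F)$ for $a\le j$. The \emph{link} of
a set $S$ is the family of sets $e\setminus S$ with $S\subseteq e\in E(F)$.
Given a colouring, $\deg_c(S)$ is the number of edges of colour $c$ containing
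$S$.

An \emph{$\ell$-path} is a sequence of $td+\ell$ distinct vertices in which the
$k$ consecutive vertices starting at each of the positions
$1,d+1,\dots,(t-1)d+1$ form an edge. Its \emph{ends} are the tuples formed by
its first and last $\ell$ vertices. The \emph{$a$-components} of $F$ are the
classes of edges under the transitive closure of the relation
$|e\cap f|\ge a$, and $F$ is \emph{$a$-connected} if it has only one. Constants
in a hierarchy $\alpha\ll\beta$ are chosen from right to left.

\subsection{Probabilistic tools}
Let $\pi$ be a uniformly random bijection from a set of \emph{positions} to a
set of vertices. A \emph{canonical event} states that $\pi$ extends a given
partial injection. It \emph{involves} the positions and vertices of that
injection.

\begin{lem}[Local lemma for bijections \cite{ES,LuSz}]\label{lem:lll}
Consider a family of canonical events, each involving at most $h$ positions.
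Suppose that, for every position and for every vertex, the probabilities of the
events involving it sum to at most $1/(8h)$. Then some bijection avoids all the
events.
\end{lem}

Indeed, by \cite{LuSz} the lopsided local lemma applies when events involving a
common position or vertex are declared adjacent. The neighbours of any event
have total probability at most $1/4$, so twice the probabilities can serve as
weights.

The first part of the next lemma is a standard consequence of Azuma's
inequality. The second follows from it by a union bound over the $j$-subsets of
the sample; see \cite[Section 2.2]{LS25}.

\begin{lem}[Sampling]\label{lem:sample}
Let $1/s\ll\xi,\eps,1/q,1/k$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A uniformly random $s$-set in a $q$-graph has edge density within $\xi$ of
that of the whole $q$-graph, with probability at least $1-e^{-s^{2/3}}$.
\item If $F$ is an $\eps$-Dirac $k$-graph whose order is large in terms of $s$,
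and $|Q|\le2k$, then a uniformly random $s$-set containing $Q$ induces an
$(\eps/2)$-Dirac $k$-graph with probability at least $1-e^{-\sqrt s}$.
\end{enumerate}
\end{lem}

Applying McDiarmid's inequality \cite{McD} to both tails of the Hamming distance
from $A$ gives the following.

\begin{lem}[Distant sets]\label{lem:distant}
Let $A,A'\subseteq V^r$ have uniform measures $p,q>0$. If each point of $A$
differs from each point of $A'$ in at least $t$ coordinates, then
\[
\sqrt{\ln(1/p)}+\sqrt{\ln(1/q)}\ge t\sqrt{2/r},
\qquad\text{and hence}\qquad pq\le e^{-t^2/r}.
\]
\end{lem}

\subsection{Degree conditions}

\begin{lem}[Bounds on the threshold]\label{lem:bounds}
We have
\[
1-\Bigl(1-\frac1{d\lceil k/d\rceil}\Bigr)^r\le\delta^*\le1-\frac1{2r}.
\]
Moreover, $\delta^*\ge1/2$ if $d\mid k$, and $\delta^*\ge2^{-d}$ if $j=\ell$.
\end{lem}

\begin{proof}
The upper bound is proved in \cite{LS22} for tight Hamilton cycles, and these
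contain Hamilton $\ell$-cycles when $d\mid n$. The lower bounds come from known
constructions \cite{KMO,HZ}. For the first, take all $k$-sets meeting a set of
just under $n/(d\lceil k/d\rceil)$ vertices. If $d\mid k$ and $k\mid n$, then a
Hamilton $\ell$-cycle contains a perfect matching, so we can take all $k$-sets
that meet a set of odd size about $n/2$ in an even number of vertices.

For $j=\ell$, let $|X|=\lfloor n/2\rfloor$ and $i=\lfloor(\ell-1)/2\rfloor$, and
take the $k$-sets with at most $i$ or at least $i+d+1$ vertices in $X$. The
relative minimum $\ell$-degree is $2^{-d}-o(1)$. All edges of an $\ell$-cycle
are of the same kind, so either $X$ or its complement meets each of them in at
most $\ell/2$ vertices. Each vertex of the cycle lies in at least
$\lfloor k/d\rfloor\ge(\ell+1)/d$ edges. Hence the cycle covers at most
$\ell n/(2\ell+2)$ vertices of that set, and it is not spanning.
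\end{proof}

\begin{lem}[Connectivity]\label{lem:conn}
Let $\xi>0$ and let $F$ be a large $k$-graph with $\delta_{a+1}(F)>0$ or
$\bar\delta_a(F)\ge2^{-(k-a)}+\xi$. Then $F$ is $a$-connected.
\end{lem}

\begin{proof}
Every $a$-set lies in an edge, so it suffices to connect the edges through
$S\cup\{x\}$ to those through $S\cup\{y\}$, where $|S|=a-1$. In the first case
one edge contains both sets. In the second, each of the two families covers more
than half of the vertices outside $S$. So there is an edge in each family
containing $S\cup\{z\}$, for some $z\notin S$.
\end{proof}

\subsection{Hamilton-connectedness}
We quote two results on Hamilton paths. The first rests on the methods of
\cite{RRS08}; for $q=2$ it is classical.

\begin{thm}[\cite{GGJKO}]\label{thm:codeg}
Let $q\ge2$ and $\xi>0$. In every large $q$-graph $F$ with
$\bar\delta_{q-1}(F)\ge1/2+\xi$, any two disjoint $(q-1)$-tuples are the ends of
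a tight Hamilton path.
\end{thm}

\begin{dfn}[Robust Hamilton-connectedness]
Given a set $\cE$ of $\ell$-tuples in a $k$-graph $G$, called \emph{terminals},
a vertex set $S$ is \emph{linked} if it contains a terminal and any two disjoint
terminals in $S$ are the ends of a Hamilton $\ell$-path of $G[S]$. We call $G$
\emph{$[s_0,s_1]$-robustly Hamilton-connected} if $\cE$ can be chosen so that,
whenever $s_0\le s\le s_1$, $s\equiv\ell\pmod d$ and $|Q|\le2k$, a uniformly
random $s$-set containing $Q$ is linked with probability at least $1-s^{-2}$.
\end{dfn}

The \emph{load} of a homomorphism $\psi$ from an $\ell$-cycle to $F$ is the
vector $(|\psi^{-1}(v)|)_{v\in V(F)}$. We say that $F$ has a \emph{perfect
fractional cycle tiling} if the all-ones vector $\one$ is a non-negative
combination of loads.

\begin{dfn}[Hamilton frameworks \cite{LS25}]
Let $d\nmid k$. A \emph{framework} for a family $\cP$ of $s$-vertex $k$-graphs
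assigns to each $F\in\cP$ an $\ell$-component $C(F)$ that covers $V(F)$ and has
a perfect fractional cycle tiling. It must be \emph{consistent}: if $H-x$ and
$H-y$ belong to $\cP$ for an $(s+1)$-vertex $k$-graph $H$, then
$C(H-x)\cup C(H-y)$ is $\ell$-connected.
\end{dfn}

\begin{thm}[Lang and Sanhueza-Matamala]\label{thm:LS}
Let $1/n\ll1/s_1\le1/s_0\ll1/s\ll\eps,1/k$. An $n$-vertex $k$-graph $G$ is
$[s_0,s_1]$-robustly Hamilton-connected in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d\nmid k$, and there is a family $\cP$ with a framework such that, for
every $2k$-set $Q$, at least a $(1-s^{-2})$-proportion of the $s$-sets
containing $Q$ induce members of $\cP$.
\item $\ell=k-1$, $j\in\{k-2,k-3\}$ and $G$ is $\eps$-Dirac.
\end{enumerate}
\end{thm}

Part (a) is the theorem on Hamilton-connectedness in \cite[Section 2.3]{LS25}.
Part (b) is its tight counterpart \cite[Theorem 5.8]{LS24}, combined with
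Lemma~\ref{lem:sample} and the existence of tight frameworks above the
thresholds $5/9$ and $5/8$; see \cite{LS24} and \cite[Section 2]{JLS}.

\section{Proof Overview}\label{sec:overview}

We fix constants
\[
1/n\ll\mu\ll\theta\ll1/m\ll\eps,1/k,
\]
with $d$ dividing $m$ and $n$. We also fix an $\eps$-Dirac $k$-graph $G$ on an
$n$-set $V$, and a colouring $\chi$ satisfying (G). For
Theorem~\ref{thm:complete} we take $\ell=j=k-1$ and $\eps=1/4$.

\begin{dfn}[Chains]
A \emph{chain} is a cyclically ordered partition of $V$ into blocks
$B_1,\dots,B_N$ whose sizes are multiples of $d$ in $[m,2m]$. An edge is
\emph{local} if it lies in $B_{i-1}\cup B_i$ for some $i$.
\end{dfn}

Only a bounded number of local edges pass through any vertex. This will allow us
to exclude all colour repetitions among local edges, apart from those caused by
a large concentration of one colour on the intersection.

\begin{dfn}[Light clashes]
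A set $S$ is \emph{light} for a colour $c$ if $S=\emptyset$ or
$\deg_c(S)\le\theta n^{k-|S|}$. Two distinct edges of colour $c$ form a
\emph{light clash} if their intersection is light for $c$.
\end{dfn}

\begin{dfn}[Typical families]
A family $\cG$ of ordered pairs of disjoint vertex sets is \emph{typical} if the
following holds for every vertex $v$ and any two permitted block sizes. A
uniformly random pair $(B,B')$ with these sizes lies in $\cG$ with probability
at least $1-m^{-3/2}$, both given $v\in B$ and given $v\in B'$.
\end{dfn}

\begin{lem}[Chains without light clashes]\label{lem:chain}
If $\cG$ is typical, then there is a chain such that $(B_{i-1},B_i)\in\cG$ for
all $i$ and no two local edges form a light clash.
\end{lem}

Our second lemma does not involve colours.

\begin{lem}[Dirac hypergraphs are robustly Hamilton-connected]\label{lem:robust}
If one of \ref{c:high}--\ref{c:tight} holds, then $G$ is $[m/2,3m]$-robustly
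Hamilton-connected.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Order the terminals given by Lemma~\ref{lem:robust}, and let $a(B)$ be the first
terminal in $B$, if there is one. Let $\cG$ consist of the pairs $(B,B')$ such
that $a(B)$ exists and $a(B)\cup B'$ is linked.

We claim that $\cG$ is typical. Requiring a random set of size $O(m)$ to avoid
$O(m)$ given vertices changes probabilities by $O(m^2/n)$. The set $B$ contains
a random subset whose size is at least $m/2$ and is $\ell$ modulo $d$, so $a(B)$
fails to exist with probability at most $4m^{-2}+O(m^2/n)$. Given $B$, the set
$a(B)\cup B'$ is a random set containing at most $\ell+1$ prescribed vertices.
It fails to be linked with probability at most $m^{-2}+O(m^2/n)$. This proves
the claim.

Take a chain from Lemma~\ref{lem:chain}. For each $i$, choose an $\ell$-path
from $a(B_{i-1})$ to $a(B_i)$ with vertex set $a(B_{i-1})\cup B_i$. Together
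these paths form a Hamilton $\ell$-cycle of local edges. Two of its edges meet
in a set $S$ with $|S|\le\ell$. If $S\ne\emptyset$, then (L) gives
$\deg_c(S)\le n^{\ell-|S|}\mu n^{k-\ell}$ for every colour $c$. So $S$ is light,
and the two edges have different colours.
\end{proof}

Without (L) we have to deal with intersections that are not light. The next
lemma shows that, inside almost every edge, all such sets contain a common pair.

\begin{lem}[Kernels]\label{lem:kernel}
There is a set of \emph{exceptional} edges, at most $\sqrt\theta\,n^{k-1}$ of
them through any vertex, such that each other edge $e$ has a \emph{kernel}
$K(e)\subseteq e$ with the following properties. Every subset of $e$ not
containing $K(e)$ is light for $\chi(e)$, and $|K(e)|\ge2$. If each colour has
at most $\mu n^2$ edges, then $|K(e)|\ge k-1$.
\end{lem}

\begin{dfn}[Proper and safe paths]
A $k$-graph is \emph{marked} if each edge $e$ has a \emph{mark}
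$\phi(e)\subset e$. An $\ell$-path or $\ell$-cycle is \emph{proper} if no two
consecutive edges $e,f$ satisfy $\phi(e)\cup\phi(f)\subseteq e\cap f$. A proper
path is \emph{safe} if its first end does not contain the mark of its first
edge, and its last end does not contain the mark of its last edge.
\end{dfn}

If a safe path is glued to a proper path along a common end, then the result is
proper. In the settings of the next two lemmas, every single edge can be ordered
as a safe path.

\begin{lem}[Proper paths with small overlaps]\label{lem:small}
Let $2\le\ell<\min\{j,k/2\}$ and $\eps>0$. Let $F$ be a large $\eps$-Dirac
$k$-graph with marks of size $2$, whose order is $\ell$ modulo $d$. Then any two
disjoint $\ell$-tuples are the ends of a proper Hamilton $\ell$-path of $F$.
\end{lem}

\begin{lem}[Proper tight paths]\label{lem:tight}
Let $k\ge3$, and let $F$ be a large complete $k$-graph with marks of size $k-1$.
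Then any two disjoint $(k-1)$-tuples are the ends of a proper tight Hamilton
path of $F$.
\end{lem}

\begin{proof}[Proof of Theorems~\ref{thm:global} and~\ref{thm:complete}]
In Theorem~\ref{thm:global} we may assume that $\ell\ge2$. Give each
non-exceptional edge a mark $\phi(e)\subseteq K(e)$, of size $2$ for
Theorem~\ref{thm:global} and of size $k-1$ for Theorem~\ref{thm:complete}. Order
the edges of $G$, and let $e(B)$ be the first edge inside $B$. Let $\cG$ consist
of the pairs $(B,B')$ such that $e(B)$ exists, $G[e(B)\cup B']$ is
$(\eps/2)$-Dirac, and $B\cup B'$ contains no exceptional edge. Given the
location of any one vertex, the first two conditions fail with probability at
most $2e^{-\sqrt m}+O(m^2/n)$, by Lemma~\ref{lem:sample}. The third fails with
probability $O_{m,k}(\sqrt\theta)$. So $\cG$ is typical, and we take a chain
from Lemma~\ref{lem:chain}.

Order each edge $e_i:=e(B_i)$ as a safe path. By Lemma~\ref{lem:small} (with
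$\eps/4$) or Lemma~\ref{lem:tight}, there is a proper path from the last end of
$e_{i-1}$ to the first end of $e_i$ whose other vertices are exactly
$B_i\setminus e_i$. These paths and the edges $e_i$ form a proper Hamilton
$\ell$-cycle of local edges. If two of its edges $e,f$ had the same colour, then
$e\cap f$ would not be light, so it would contain both marks. The sizes of the
marks force $e$ and $f$ to be consecutive, which contradicts properness.
\end{proof}

\section{Random partitions avoid light clashes}\label{sec:lll}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Partition $[n]$ into sets $I_1,\dots,I_N$ of permitted sizes. Let
$\pi:[n]\to V$ be a uniformly random bijection and put $B_i:=\pi(I_i)$. Call a
$k$-set of positions local if it lies in some $I_{i-1}\cup I_i$. Each position
lies in at most $C$ local sets, where $C=C(m,k)$. We apply Lemma~\ref{lem:lll}
with $h=4m$ to two kinds of canonical events.

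The first kind is given by the injections $\sigma$ on a set $I_{i-1}\cup I_i$
with $(\sigma(I_{i-1}),\sigma(I_i))\notin\cG$. For fixed $i$ these events are
disjoint. Each position, and in every outcome each vertex, belongs to two pairs
of consecutive blocks. Since $\cG$ is typical, the events of this kind involving
a given position or vertex have total probability at most $2m^{-3/2}$.

The second kind is given by the injections $\sigma$ on a union $X\cup X'$ of two
local sets such that $\sigma(X)$ and $\sigma(X')$ form a light clash. Fix a
local set $X$ and condition on $\pi|_X$, with $e=\pi(X)$ an edge. At most $kC$
local sets $X'\ne X$ meet $X$. If $|X\cap X'|=i\ge1$, then $\pi(X')$ forms a
light clash with $e$ with probability at most
\[
\theta n^{k-i}\Big/\binom{n-k}{k-i}\le2k!\,\theta .
\]
At most $Cn$ local sets are disjoint from $X$. For each of them, (G) bounds the
probability by $\mu n^{k-1}/\binom{n-k}k\le2k!\,\theta/n$. So the conditional
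expected number of local edges forming a light clash with $e$ is at most
$C'\theta$, where $C'=C'(m,k)$. A given position lies in at most $C$ sets $X$,
and a given vertex lies in at most $C$ sets $\pi(X)$. Hence the events of the
second kind involving it have total probability at most $CC'\theta$.

As $2m^{-3/2}+CC'\theta\le1/(32m)$, some bijection avoids all the events.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Put $\theta_i:=\theta^{3^{k-i}}$ for $0\le i\le k$, and assume that
$\mu\le\theta_0$. Call $S$ \emph{heavy} for $c$ if
$\deg_c(S)>\theta_{|S|}n^{k-|S|}$. A set that is not heavy is light. Every edge
is heavy for its own colour. By (G), no set of size at most $1$ is heavy. If all
colours have at most $\mu n^2$ edges, then no set of size at most $k-2$ is
heavy.

Call $e$ exceptional if its subsets that are heavy for $\chi(e)$ are not closed
under intersection. Otherwise let $K(e)$ be the smallest of these subsets. It
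remains to count the exceptional edges through a vertex $v$.

Write such an edge as $(x_1,\dots,x_k)$ with $x_1=v$, and let $c$ be its colour.
There are $I,J\subseteq[k]$ such that $x_I$ and $x_J$ are heavy for $c$ and
$x_{I\cap J}$ is not. Then $t:=|I\cap J|$ is less than both $|I|$ and $|J|$, and
by symmetry we may assume that $1\notin J\setminus I$. Fix $I$ and $J$. There
are at most $n^{k-1-(|J|-t)}$ choices for the coordinates outside
$J\setminus I$. These determine $x_I$, which is heavy for at most
$1/\theta_{|I|}$ colours $c$. Given $c$, double counting the edges of colour $c$
through $x_{I\cap J}$ shows that at most
\[
k!\,\frac{\theta_tn^{k-t}}{\theta_{|J|}n^{k-|J|}}
\]
choices of the remaining coordinates make $x_J$ heavy for $c$. Since
$\theta_t\le\theta\,\theta_{|I|}\theta_{|J|}$, the total over all $I,J$ is at
most $4^kk!\,\theta n^{k-1}\le\sqrt\theta\,n^{k-1}$.
\end{proof}

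\section{Dirac hypergraphs are robustly Hamilton-connected}\label{sec:robust}

In this section we prove Lemma~\ref{lem:robust}. The main work goes into the
following statement.

\begin{lem}[Frameworks exist at the threshold]\label{lem:framework}
Suppose that $d\nmid k$ and that one of \ref{c:high}--\ref{c:sqrt} holds. If
$1/s\ll\eps,1/k$ and $d\mid s$, then the family of $\eps$-Dirac $k$-graphs on
$s$ vertices has a framework.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
If $d\nmid k$, then we apply Lemma~\ref{lem:framework} with $\eps/2$, followed
by Lemma~\ref{lem:sample} and Theorem~\ref{thm:LS}(a). In case \ref{c:tight}
with $j<\ell$, we apply Theorem~\ref{thm:LS}(b). This leaves the case $d\mid k$
and $j\ge\ell$, in which we let every $\ell$-tuple be a terminal. By
Lemmas~\ref{lem:sample} and~\ref{lem:bounds}, it suffices to find a Hamilton
$\ell$-path with prescribed disjoint ends in a large $k$-graph $F$ with
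$\bar\delta_\ell(F)\ge1/2+\eps/2$ and order divisible by $d$.

We group vertices as in \cite{LS25,Sun}. Cut the two ends into consecutive
$d$-tuples, and partition the other vertices into $d$-sets at random. Put
$q:=k/d$, and form the $q$-graph whose vertices are the groups and whose edges
are the $q$-sets of groups with union in $E(F)$. Condition on $q-1$ groups.
Their union is an $\ell$-set, so in expectation at least a
$(1/2+\eps/3)$-proportion of the other groups complete it to an edge. Exchanging
two vertices changes the number of such groups by at most $2$. By Azuma's
inequality and a union bound, some grouping has relative minimum $(q-1)$-degree
at least $1/2+\eps/4$. Theorem~\ref{thm:codeg} gives a tight Hamilton path of
groups with the required ends, and this expands to the desired $\ell$-path.
\end{proof}

If $j\ge\ell$, then Lemma~\ref{lem:framework} is straightforward; for $j>\ell$
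it is contained in \cite{LS25}, and for $j=\ell$ compare \cite{Sun}. By
Lemmas~\ref{lem:bounds} and~\ref{lem:conn}, each $F$ in the family is
$\ell$-connected, and we set $C(F):=F$. A Hamilton $\ell$-cycle provides the
tiling, and consistency holds because $H-x$ and $H-y$ share an edge.

For the rest of the section we assume that $j<\ell$, so $r\ge d+1$, and that
\ref{c:half} or \ref{c:sqrt} holds. By Lemma~\ref{lem:bounds}, we may decrease
$\eps$ so that
\begin{equation}\label{eq:eps}
\bigl(1-\tfrac1{2r}\bigr)^{r/(r+1)}\ge\delta^*+\eps .
\end{equation}

\subsection{A dominant component}
The \emph{measure} of a family of $r$-sets in $F$ is the proportion of $V(F)^r$
formed by the orderings of its members. Put $(p_0,q_0):=(0.33,\,0.062)$ in case
\ref{c:half}, and $(p_0,q_0):=(1/(3k),\,k^{-9})$ otherwise.

\begin{lem}\label{lem:giant}
Every $\eps$-Dirac $k$-graph $F$ on $s$ vertices has an $\ell$-component $C(F)$
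with the following property. For each $j$-set $S$, the measure $p$ of the link
of $S$ in $C(F)$ and the measure $q$ of the rest of its link satisfy
\[
p\ge p_0,\qquad q\le q_0,\qquad p^{r/(r+1)}\ge\delta^*+\eps/2 .
\]
\end{lem}

\begin{proof}
Fix $S$. Its link has measure $\rho\ge\delta^*+\eps/2$. Partition the link into
classes according to the $\ell$-components of $F$. Members of different classes
share fewer than $\ell-j=r-d$ vertices, so Lemma~\ref{lem:distant} applies to
unions of classes with $t=d+1$. Put $D:=(d+1)\sqrt{2/r}$. We first record some
bounds, using Lemma~\ref{lem:bounds}.

In case \ref{c:half} we have $d\ge3$ and $4\le r\le2d-2$. Therefore
\[
D\ge D_0:=\frac{r+4}{\sqrt{2r}}\ge\sqrt8
\qquad\text{and}\qquad
\rho\ge1-e^{-1/2}>0.393 .
\]
In case \ref{c:sqrt} we have $k>d>9\ln k$, so $k>30$. Also $D^2\ge18\ln k$ and
$\rho\ge1/(2k)$.

Let $p$ be the largest measure of a class, and put $q:=\rho-p$ and
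$u:=\sqrt{\ln(1/p)}$. If $p\le2\rho/3$, then the classes split into two groups,
each of measure at least $\rho/3$. This gives $2\rho^2/9\le e^{-D^2/2}$, which
is false in both cases. So $p>2\rho/3$. In particular $u<D$, and
Lemma~\ref{lem:distant} gives
\begin{equation}\label{eq:q}
q\le e^{-(D-u)^2}.
\end{equation}
In case \ref{c:half} we get $p>0.262$ and $u<1.158$, so $q<0.062$, and then
$p>0.33$ and $u<1.06$. In case \ref{c:sqrt} we get $p\ge1/(3k)$ and
$u^2\le\frac32\ln k$, so $q\le k^{-9}$.

We turn to the third inequality. By \eqref{eq:eps} we may assume that
$p<1-1/(2r)$, and so $u^2\ge1/(2r)$. Since
$p^{r/(r+1)}=pe^{u^2/(r+1)}\ge p+pu^2/(r+1)$, it is enough to show that
\begin{equation}\label{eq:gain}
q\le\frac{pu^2}{r+1}.
\end{equation}
In case \ref{c:sqrt} the right-hand side is at least $1/(6k^3)$, and we are
done. In case \ref{c:half}, by \eqref{eq:q} it suffices that
\[
h(u):=D_0^2-2D_0u+2\ln u\ge\ln(r+1)
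\qquad\text{for }(2r)^{-1/2}\le u\le1.06 .
\]
As $h$ is concave, we need only check the endpoints. At the left one,
$h\ge r/2+3-\ln(2r)\ge\ln(r+1)$, since $r\ge4$. At the right one,
\[
h\ge D_0(D_0-2.12)\ge\frac{D_0^2}4=\frac r8+1+\frac2r
\ge\frac r{10}+1.44\ge\ln(r+1).
\]
Here we used $r/40+2/r\ge0.44$ and the tangent to $\ln(r+1)$ at $r=9$. This
proves \eqref{eq:gain}.

Finally, we show that the largest classes of all $j$-sets come from the same
component. It suffices to compare two $j$-sets with $j-1$ common vertices. If
their largest classes came from different components, then members of these two
classes would share at most $r-d$ vertices. Lemma~\ref{lem:distant} would give
$p_0^2\le e^{-d^2/r}$. This is false, because $d^2/r\ge9/4$ in case \ref{c:half}
and $d^2/r\ge9\ln k$ in case \ref{c:sqrt}.
\end{proof}

The component $C(F)$ covers $V(F)$. For consistency, take a $j$-set $S$ in
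$H-x-y$. The members of its link in $C(H-x)$ that avoid $y$ have measure at
least $p_0-O(1/s)>q_0$. So one of the corresponding edges also lies in $C(H-y)$,
and the union of the two components is $\ell$-connected.

\subsection{Forcing a cycle into the dominant component}
To finish the proof of Lemma~\ref{lem:framework}, we show that $C:=C(F)$ has a
perfect fractional cycle tiling. Write $k=td+a$ with $0<a<d$. For $e\in E(C)$
and $P\subset e$ with $|P|=(t+1)a$, put
\[
w_{e,P}:=\tfrac1{t+1}\one_P+\tfrac1t\one_{e\setminus P}.
\]
This is a multiple of a load. Indeed, split $P$ into sets $P_0,\dots,P_t$ of
size $a$, and split $e\setminus P$ into sets $Q_0,\dots,Q_{t-1}$ of size $d-a$.
Then list $P_0,Q_0,P_1,Q_1,\dots$ for a large multiple of $t(t+1)$ rounds,
reading the indices modulo $t+1$ and $t$, respectively.

Suppose that $\one$ is not a non-negative combination of the vectors $w_{e,P}$.
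By Farkas' lemma there is $y:V(F)\to\mathbb R$ with $y\cdot\one<0$ and
$y\cdot w_{e,P}\ge0$ for all $e,P$. Scale $y$ so that its minimum is $y(v)=-1$.
Every edge of $C$ through $v$ then has a vertex with $y\ge1/(2k)$. As $v$ lies
in $\Omega(s^{k-1})$ edges of $C$, there are $\Omega(s)$ such vertices. Choose a
set $Z$ of them with $2k^3\le|Z|<2k^3+d$, so that $U:=V(F)\setminus Z$ satisfies
$d\mid|U|+1$.

Form $F'$ from $F[U]$ by adding a new vertex $x$, together with the edges
$T\cup\{x\}$ for all $(k-1)$-sets $T\subseteq U$ that lie in an edge of $C$. We
claim that $F'$ is $(\eps/4)$-Dirac. Only the $j$-sets $S\cup\{x\}$ need to be
checked. By Lemma~\ref{lem:giant} and averaging, the link of $S$ in $C$ is an
$(r+1)$-graph of density at least $(\delta^*+\eps/2)^{(r+1)/r}-o(1)$. By the
Kruskal--Katona theorem in the form of \cite[Problem 13.31]{Lov}, its edges
contain at least a $(\delta^*+\eps/2-o(1))$-proportion of all $r$-sets. Those
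avoiding $Z$ lie in the link of $S\cup\{x\}$ in $F'$, and the claim follows.

Hence $F'$ has a Hamilton $\ell$-cycle $H$. The edges of $H$ avoiding $x$ form
an $\ell$-path in $F$. The first edge of this path shares $\ell$ vertices with
an edge through $x$, and thus with an edge of $C$. So the whole path lies in
$C$.

Each edge $e$ of $H$ has a set $P$ of $(t+1)a$ vertices of degree $t+1$ in $H$,
and its other vertices have degree $t$. Let $w$ be the sum of the corresponding
vectors $w_{e,P}$ over the edges of the path. Then $0\le w\le\one_U$, and $w$
agrees with $\one_U$ on all but at most $k^2$ vertices. Therefore
\[
0\le y\cdot w\le y\cdot\one_U+k^2\le y\cdot\one-\frac{|Z|}{2k}+k^2<0 .
\]
This contradiction completes the proof of Lemma~\ref{lem:framework}.\qed

\section{Proper Hamilton paths with small overlaps}\label{sec:small}

Here we prove Lemma~\ref{lem:small} by the absorbing method of R\"odl,
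Ruci\'nski and Szemer\'edi \cite{RRS06}. As in \cite{LS25,Sun}, we find walks in
small samples and lift them to blow-ups. In this section $m$ denotes the order
of $F$. We have $d\ge\ell+1\ge3$, and the order of the vertices within an end is
irrelevant.

\subsection{Walks}
A \emph{walk} of length $t$ is a sequence $S_0,Q_1,S_1,\dots,Q_t,S_t$ in which
each $S_i$ is an $\ell$-set and $S_{i-1},Q_i,S_i$ partition an edge $e_i$. It is
\emph{forward} if $\phi(e_i)\not\subseteq S_i$ for all $i\ge1$, and
\emph{closed} if $S_t=S_0$. The \emph{load} of a closed walk counts the
occurrences of each vertex in $Q_1,S_1,\dots,Q_t,S_t$, so its entries sum to
$td$. An $\ell$-set is \emph{live} if it lies in an edge whose mark it does not
contain.

\begin{lem}\label{lem:walks}
The following hold in every large $\eps$-Dirac $k$-graph with marks of size $2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each $(\ell+1)$-set contains a live set, and there is a forward walk from
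any $\ell$-set to any live set.
\item Each live set lies on closed forward walks of all large lengths.
\item The loads of closed forward walks generate the group of all integer
vectors whose sum is divisible by $d$.
\end{enumerate}
\end{lem}

\begin{proof}
For an edge $e$ with $\phi(e)=\{x,y\}$, let $\cK(e)$ be the graph on the
$\ell$-subsets of $e$ not containing $\phi(e)$, with disjoint sets adjacent.
Call a vertex of $\cK(e)$ an $x$-set if it contains $x$, and a $y$-set if it
contains $y$. Since $k\ge2\ell+1$, two $x$-sets differing in one element have a
common neighbour that is a $y$-set, and vice versa. A set avoiding $x$ and $y$
is adjacent to both an $x$-set and a $y$-set. It follows that $\cK(e)$ is
connected and has an odd closed walk. Walks in $\cK(e)$ give forward walks, so
(b) holds.

As $j\ge\ell+1$, every $(\ell+1)$-set lies in an edge. Deleting a suitable
vertex from it leaves a live set. From any $\ell$-subset of an edge $f$ we can
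move forward to $\cK(f)$ in one step. If $|e\cap f|\ge\ell+1$, then some vertex
of $\cK(e)$ lies in $f$, so $\cK(f)$ can be reached from $\cK(e)$. Thus (a)
follows once we know that the $k$-graph is $(\ell+1)$-connected. For
$j\ge\ell+2$ this is immediate from Lemma~\ref{lem:conn}. For $j=\ell+1$ we
apply the same lemma, since Lemma~\ref{lem:bounds} gives
$\delta^*\ge1-e^{-1/3}>2^{-(d-1)}$.

For any $Q\subset e$ of size $k-2\ell$, we can split $e\setminus Q$ into two
$\ell$-sets, neither of which contains $\phi(e)$. This gives a closed forward
walk of length $2$ with load $\one_e+\one_Q$. Varying $Q$, we generate
$\one_{\{u\}}-\one_{\{v\}}$ for all $u,v\in e$, and any two vertices lie in a
common edge. Together with (b), this proves (c).
\end{proof}

\subsection{Connecting, absorbing and covering}
The \emph{type} of a tuple of vertices is the marked $k$-graph it induces,
labelled by the coordinates. A \emph{$b$-box} in a set of $s$-tuples is a
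product $W_1\times\dots\times W_s$ contained in it, where the $W_i$ are disjoint
sequences of $b$ distinct vertices. By Erd\H{o}s's theorem \cite{Erd} with
supersaturation, a set of $\Omega(m^s)$ tuples contains $\Omega(m^{sb})$ such
boxes.

An \emph{absorber} for a $d$-set $U$ is a safe path $A$, disjoint from $U$, such
that there is a safe path on $V(A)\cup U$ with the same ends as $A$.

\begin{lem}\label{lem:gadgets}
There are $L,M\in\mathbb N$ and $\gamma>0$, depending only on $k$ and $\eps$,
such that the following hold in $F$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For any disjoint $\ell$-sets $S,S'$, at least $\gamma m^L$ sets of $L$
vertices form the interior of a proper path from $S$ to $S'$.
\item Every $d$-set $U$ has at least $\gamma m^M$ absorbers on $M$ vertices,
counted as sequences.
\end{enumerate}
\end{lem}

\begin{proof}
Call the vertices of $S\cup S'$, or those of $U$, \emph{roots}. Let
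$1/s\ll\eps,1/k$, and let $R$ be a random $s$-tuple of other vertices. By
Lemma~\ref{lem:sample}, with probability at least $1/2$ the $k$-graph $F[R]$ is
$(\eps/2)$-Dirac and each of $S,S'$, or each vertex of $U$, extends to an edge
using vertices of $R$ only. We construct walks for such $R$. Liveness refers to
$F[R]$.

For (a), take edges $e\supset S$ and $e'\supset S'$ of this kind. Move forward
from $S$ to an $\ell$-subset of $e\setminus S$. Continue forward inside $R$ to a
live subset of $e'\setminus S'$, and finish with a step along $e'$ to $S'$.
Every step but the last is forward.

For (b), fix a safe edge of $F[R]$ with ends $S_0,S_1$. Let $v\in U$, and take
an edge $e\ni v$ with $e\setminus\{v\}\subseteq R$. Choose an $\ell$-set $S_v$
with $v\in S_v\subset e$ and $\phi(e)\not\subseteq S_v$. We can move forward
along $e$ from a live subset of $e\setminus S_v$ to $S_v$, and then back to a
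subset of $e\setminus S_v$. By Lemma~\ref{lem:walks}(a), these detours combine
into a closed forward walk $W$ at $S_1$ with load $\one_U+z$, where $z$ is
supported on $R$. The sum of $z$ is divisible by $d$. By
Lemma~\ref{lem:walks}(c), we have $z=z_1-z_2$, where $z_1$ and $z_2$ are sums of
loads of closed forward walks in $F[R]$.

Let $W_*$ be a closed forward walk at $S_1$ through all live sets. Splice the
walks making up $z_1$ into one copy of $W_*$. Splice $W$ and the walks making up
$z_2$ into another. Precede both results by the safe edge from $S_0$ to $S_1$.
We obtain two forward walks from $S_0$ to $S_1$ that use each vertex of $R$
equally often. The second also uses each root once.

Only finitely many types occur for the roots together with $R$. By
Lemma~\ref{lem:walks}(b), we may therefore pad the walks so that the one in (a)
has exactly $L$ inner vertices and the shorter one in (b) has exactly $M$
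vertices, counted with multiplicity, for suitable constants $L$ and $M$.

Some type is shared by $\Omega(m^s)$ choices of $R$, and these contain
$\Omega(m^{sb})$ $b$-boxes, where $b:=L+M$. In each box, replace the occurrences
of the $i$-th vertex of $R$ by distinct vertices of $W_i$, following a fixed
rule. In (b), use the same vertices and the same ends for both walks. Edges and
marks are preserved, so we obtain a proper path in (a) and an absorber in (b).
Each arises from $O(m^{sb-L})$ or $O(m^{sb-M})$ boxes, respectively. This gives
the required counts.
\end{proof}

\begin{lem}\label{lem:cover}
For all $\eps,\eta>0$ and large $m$, every $\eps$-Dirac $k$-graph on $m$
vertices with marks of size $2$ has at most $\eta m$ disjoint safe paths that
cover all but at most $\eta m$ vertices.
\end{lem}

\begin{proof}
Let $1/m\ll\xi\ll1/s,1/b\ll\eps,\eta,1/k$, with $d\mid s$ and $b$ even. By
Lemma~\ref{lem:sample}, the $s$-graph of sets that span a Hamilton $\ell$-cycle
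has density at least $1-\eta/10$. Apply the weak hypergraph regularity lemma
\cite{Chung} to it. At least a $(1-\eta/4)$-proportion of the $s$-sets of
clusters are $\xi$-regular with density at least $1/2$. By averaging over random
groupings of the clusters, some disjoint such $s$-sets cover all but $\eta m/3$
vertices. In each of them we greedily remove $b$-boxes of Hamiltonian tuples of
a single type. By regularity, this is possible while a $\xi$-proportion of each
cluster remains. So disjoint boxes cover all but $\eta m/2$ vertices.

Consider one box and a Hamilton $\ell$-cycle of its type. Let $e$ be an edge of
this cycle, and let $Q$ be the set of its vertices of degree $1$. Split
$e\setminus Q$ into $\ell$-sets $S,S'$, neither of which contains $\phi(e)$. The
walk $S,Q,S',Q,S,\dots,S'$ of length $b-1$ lifts to a safe path. This path uses
$b-1$ vertices from each part indexed by $Q$, and $b/2$ from each part indexed
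by $e\setminus Q$. We can therefore choose these paths disjointly for all $e$,
and they miss at most one vertex in each part. In total there are at most $m/b$
paths, and they miss at most $m/b$ vertices of the boxes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $S,S'$ be the given ends, and let
$1/m\ll\eta\ll\beta\ll\gamma,1/L,1/M,\eps$. Select each safe $M$-vertex path
avoiding $S\cup S'$ independently with probability $\beta m^{1-M}$. By the
inequalities of Chernoff and Markov, there is an outcome with at most $2\beta m$
paths, at most $2M^2\beta^2m$ intersecting pairs, and at least $\gamma\beta m/2$
absorbers for every $d$-set. Delete the intersecting paths, so that every
$d$-set keeps at least $\gamma\beta m/4$ absorbers. Using
Lemma~\ref{lem:gadgets}(a) greedily, join the remaining paths into one safe path
$P_0$ that avoids $S\cup S'$ and has at most $2(L+M)\beta m$ vertices.

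By Lemma~\ref{lem:sample}(a), there is a set $Z$ of $\lfloor\beta^2m\rfloor$
vertices outside $V(P_0)\cup S\cup S'$ that contains at least $\gamma|Z|^L/2$ of
the sets in Lemma~\ref{lem:gadgets}(a), for each pair of disjoint $\ell$-sets.
The vertices outside $V(P_0)\cup Z\cup S\cup S'$ induce an $(\eps/2)$-Dirac
$k$-graph, to which we apply Lemma~\ref{lem:cover}. Since $\eta\ll\beta$, we can
greedily connect $S$, $P_0$, the resulting safe paths and $S'$ through $Z$. This
gives a proper path from $S$ to $S'$.

Fewer than $\gamma\beta m/4$ vertices are left, and their number is divisible by
$d$. Split them into $d$-sets and insert each into a different absorber in
$P_0$. Both versions of an absorber are safe, so the path remains proper.
\end{proof}

\section{Proper tight paths in complete hypergraphs}\label{sec:tight}

We now prove Lemma~\ref{lem:tight}. The \emph{apex} of an edge $e$ is the unique
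vertex outside $\phi(e)$. An edge of a tight path is \emph{left} if its apex
comes first, and \emph{right} if its apex comes last. A path is proper exactly
when no left edge is directly followed by a right edge. It is safe if, in
addition, its first edge is not right and its last edge is not left.

Order the vertices linearly. A set $Z$ is \emph{homogeneous over} a disjoint set
$U$ if the following holds for each $U'\subseteq U$ with $|U'|<k$. As $Y$ ranges
over the $(k-|U'|)$-subsets of $Z$, the apex of $U'\cup Y$ is either a fixed
vertex of $U'$ or the vertex of a fixed rank in $Y$.

\begin{lem}\label{lem:homog}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $Z$ is homogeneous over $\emptyset$ and $|Z|\ge3k$, then $Z$ can be
ordered as a safe path.
\item Let $a,b$ be disjoint $(k-1)$-tuples. If $Z$ is homogeneous over
$a\cup b$ and $|Z|\ge5k$, then there is a proper path from $a$ to $b$ with
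interior $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the apex of each edge inside $Z$ is its $p$-th smallest vertex.
Reversing the order if necessary, we may assume that $p<k$.

(a) If $p>1$, list $Z$ in increasing order, so that no edge is left or right. If
$p=1$, form a \emph{summit} by listing the $k-2$ largest vertices, then the
$k$-th largest, and then the $(k-1)$-th largest. Use the other vertices for an
increasing \emph{ascent} before the summit and a decreasing \emph{descent} after
it, each with at least $k$ vertices.

A left edge followed by a right edge would give $k-1$ consecutive vertices that
are all larger than the two vertices next to them. For some $i$, the positions
of the $i$ largest vertices would then have a maximal run of length exactly
$k-1$. This is impossible for $i\le k-2$. For $i=k-1$ the runs have lengths
$k-2$ and $1$, and for $i\ge k$ there is a single run of length $i$. So the path
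is proper. Its first edge is left and its last edge is right, so it is safe.

(b) We follow $a$ by vertices $z_1,\dots,z_{k-1}$ of $Z$. For $2\le i\le k-1$,
we require $z_i$ to be the largest or the smallest of $z_1,\dots,z_i$, whichever
prevents it from being the apex of the edge ending at $z_i$. By homogeneity,
this is a condition only on the relative order of the $z_i$. We realise it on
the $k-1$ smallest vertices of $Z$. In the same way, we precede $b$ by $k-1$
vertices of $Z$ so that no edge starting at one of them is left, except possibly
the last edge of the path. For these we use the $k-1$ largest vertices of $Z$ if
$p>1$, and the next $k-1$ smallest if $p=1$. The remaining vertices form the
\emph{middle} of the path, and we order them as in (a).

Suppose that a left edge $e$ is directly followed by a right edge $f$. If $p>1$,
then no edge ending in the middle is right, and no edge starting in the middle
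is left. So $e$ starts before the middle and $f$ ends after it. This is
impossible, since $|e\cup f|=k+1$. If $p=1$, then no edge ending in the ascent
is right, and no edge starting in the descent is left. So $f$ ends after the
ascent and $e$ starts before the descent. Hence $e\cup f$ lies in the middle,
which contradicts (a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Let $a,b$ be the given ends. By Ramsey's theorem and Lemma~\ref{lem:homog}(b),
there is $R=R(k)$ such that any two disjoint $(k-1)$-tuples can be joined by a
proper path with $5k$ inner vertices, chosen from any $R$ other vertices. We
call such a path a \emph{connector}. By Ramsey's theorem again, there is a set
$W$ disjoint from $a\cup b$ that is homogeneous over $\emptyset$, where $|W|$ is
a constant much larger than $R$.

Starting from $a$, repeatedly append a connector and a safe edge, using only
vertices outside $W\cup b$. This can be done until fewer than $R+k$ such
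vertices remain. Complete each remaining vertex to a safe edge with vertices of
$W$, and append these edges using connectors through $W$. Then append one more
connector and a safe edge inside $W$. We obtain a proper path $P$ from $a$ whose
last edge lies in $W$ and is not left. Similarly, join a new safe edge inside
$W$ to $b$ by a connector through $W$, giving a proper path $P'$.

All vertices outside $W$ are now covered, and at most $6k(R+k+2)$ vertices of
$W$ have been used. So the ordered set $W$ has two disjoint intervals $Z_1,Z_2$,
each consisting of $5k$ unused vertices. An interval of $W$ is homogeneous over
the rest of $W$. By Lemma~\ref{lem:homog}(a), the other unused vertices form a
safe path $P''$. By Lemma~\ref{lem:homog}(b), we can join $P$ to $P''$ through
$Z_1$, and $P''$ to $P'$ through $Z_2$. The result is a proper Hamilton path
from $a$ to $b$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

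The cases not covered by Theorem~\ref{thm:main} have $j<\ell$ and $\ell\ge k/2$,
with $k-\ell$ either dividing $k$ or less than $3\sqrt{(k-j)\ln k}$. Our proof
uses conditions \ref{c:high}--\ref{c:tight} only through
Lemma~\ref{lem:robust}, so it is enough to settle an uncoloured problem. For
tight cycles, the full range would follow from the conjecture of Lang and
Sanhueza-Matamala \cite[Conjecture 2.7]{LS24} that frameworks exist above the
Hamiltonicity threshold. Lemma~\ref{lem:framework} proves the corresponding
statement for $\ell$-cycles in cases \ref{c:half} and \ref{c:sqrt}. In
particular, the counting and random sparsification results of
\cite[Section 2.3]{LS25} hold at the true threshold in those cases. Our argument
does not extend to small $k-\ell$, where a dense link can have two components of
comparable size and \eqref{eq:gain} fails.

Kathapurkar, Morris and Perarnau \cite{KMP} showed that (G) alone does not force
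rainbow tight Hamilton cycles in $3$-graphs with relative minimum codegree below
$2/3$. They left open whether it does so in complete $k$-graphs. By
Theorem~\ref{thm:complete} it does for $k=3$. The following example shows that
it does not for any $k\ge4$.

\begin{exmp}\label{ex}
Let $\ell\ge3k/4$ and let $n$ be large. Colour each $k$-subset of $[n]$ by the
pair formed by its two smallest elements. Then each colour has at most $n^{k-2}$
edges, and there is no rainbow Hamilton $\ell$-cycle.
\end{exmp}

\begin{proof}
Suppose that $e_1,e_2,\dots$ are the edges of such a cycle, indexed cyclically,
and put $S_i:=e_i\cap e_{i+1}$. As $\ell\ge3d$, each vertex lies in at least
three consecutive sets $S_i$, and
$e_i\cup e_{i+1}=S_{i-1}\cup S_i\cup S_{i+1}$. Choose the indices so that the
second smallest element $v$ of $S_0$ is as small as possible. Call a vertex
\emph{small} if it is less than $v$. Each $S_i$ has at most one small vertex.
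Let $u$ be the one in $S_0$.

If a small vertex $x$ lies in $S_{i-1}$, $S_i$ and $S_{i+1}$, then
$v\notin S_i$, since otherwise $e_i$ and $e_{i+1}$ would both have colour
$\{x,v\}$. So $u$ misses $S_{-1}$ or $S_1$, and by symmetry we may assume that
$u\notin S_{-1}$. Then $u\in S_0\cap S_1\cap S_2$. Hence $v\notin S_1$, and so
$v\in S_{-2}$. The edges $e_0$ and $e_1$ do not both have colour $\{u,v\}$, so
$S_{-1}$ contains a small vertex $w\ne u$. As $w\notin S_0$, it lies in
$S_{-3}$, $S_{-2}$ and $S_{-1}$. This contradicts $v\in S_{-2}$.
\end{proof}

It would be interesting to determine all triples $(k,\ell,j)$ for which (G)
alone suffices. For tight cycles in complete $k$-graphs with $k\ge4$, the
largest exponent $b$ for which colour classes of size $\mu n^b$ are harmless
lies between $2$ and $k-2$. We do not know its value for $k\ge5$.

\end{document}
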